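# Binary Direction Detector on an Excitable Field: Exponential Resolution with Cascaded Coincidence Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A patterned excitable medium can find the direction of an incoming wave without a clock, but existing detectors spend one coincidence gate on each direction. We construct a detector of nested rings in which $10m-5$ gates resolve $5\cdot2^m$ equal sectors of the full circle, independently of the distance of the source. The same outputs give the inverse distance to within $O(2^{-m})$. The detector needs a single wave and static illumination, and no channels cross. We prove that it works in the two-dimensional photosensitive Oregonator equations when the activator is sufficiently fast. The main step is a gate whose coincidence window can be made arbitrarily narrow.

## I. INTRODUCTION

An electronic instrument usually measures a time interval by counting the ticks of a clock. A nervous system can do without one: two pulses run toward each other, and the place where they meet represents their time difference [1]. Excitable chemical media offer a simple setting for this kind of computation. Logic gates and coincidence detectors have been obtained in the Belousov-Zhabotinsky reaction and its models by shaping the excitable region [2–4].

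Nagahara, Ichino, and Yoshikawa [5] applied this principle to a direction detector. A wave enters an excitable ring and splits, and the collision of the two pulses excites the nearest output channel. They demonstrated three channels numerically and one experimentally. Two such detectors locate a source by triangulation [6] (see also [7]), and the distance of a periodic source can be encoded in an output frequency [8]. The number of directions resolved in this way grows only linearly with the number of gates. To our knowledge, none of these detectors has been proved to work in the underlying reaction-diffusion equations.

Rigorous results are available for the passage and blocking of scalar bistable fronts [9–11], and for blocking in one-dimensional FitzHugh-Nagumo media [12]. They do not provide a gate that responds to the delay between two inputs. Universal computation has been proved for a reaction-diffusion system with specially designed kinetics and an internal clock [13]. Here the kinetics are given, and only the illumination may be designed.

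In this article we construct a detector whose resolution grows exponentially with the number of gates, and we derive its operation from the equations used in Ref. [5]. Three ideas are borrowed from electronics: conversion to a Gray code by repeated folding [14], the use of OR and AND as first and last arrival [15], and the tolerance of a Gray code to one undecided bit [16]. Our contributions are their planar realization on an excitable field, the coincidence gate, and the proof for the complete detector.

## II. ANALYTICAL METHODS

The photosensitive Oregonator [5,17] is

$$
\frac{\partial u}{\partial t}=D_u\nabla^2u+\frac1\epsilon F(u,fv+\phi),\qquad
\frac{\partial v}{\partial t}=u-v,\qquad
F(u,h)=u(1-u)-h\,\frac{u-q}{u+q}. \tag{1}
$$

Here $u$ is the activator, $v$ the inhibitor, and $\phi$ the light intensity. We work on the whole plane, keep $f=1$ and $q=0.00015$ as in Ref. [5], and take $\epsilon$ small. The range $q\le u,v\le1$ is invariant.

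Let $y$ be the position in units of $\sqrt{D_u\epsilon}$, and let $s=t/\epsilon$. Then

$$
u_s=\nabla^2u+F(u,h),\qquad h=v+\phi. \tag{2}
$$

Since $-1\le F_h\le0$, bounds on $h$ allow us to apply the scalar comparison principle to Eq. (2). Sub- and supersolutions are understood in the weak sense. We also use *localization*: over a bounded interval of $s$, the influence of data and coefficients at a large distance tends to zero, by the Gaussian bound on the heat kernel.

The excitable level will be $h_e=0.007$ and the inhibitory level will be $1$. We need three properties of $F$.

**(F1)** For $0.005\le h\le0.009$, $F$ has exactly three zeros, with $q<u_-<2q<u_m<1/2$ and $0.9<u_+<1$. This follows from the signs of the cubic $(u+q)F$. Also $\int_{u_-}^{u_+}F\,du>0$, because $F\ge u(1-u)-h$. Hence the bistable front has a speed $c(h)>0$ that is continuous in $h$ [18]. We put $c=c(h_e)$.

**(F2)** For $h\ge0.005$, we have $F(2q,h)<0$, and $F_u\le1-h/(8q)\le-3$ on $[q,3q]$.

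**(F3)** For $h\ge0.9$ and $u\ge u_-(h_e)$, we have $F\le-0.01$. Indeed, $(u-q)/(u+q)$ exceeds $0.02$ there, and is at least $1/3$ when $u\ge2q$. Thus $F(\cdot,h)$ has a single zero above $q$, denoted by $u_w$ for $h=1$.

A *pattern* is a bounded function $k(y)\ge0.005$, and its *flow* is Eq. (2) with $h=k$. By (F2), this flow has exactly one steady state $U_k$ with values in $[q,2q]$.

We shall design a pattern $H$, put $u_0=U_H$, and illuminate with

$$
\phi=H-u_0 .
$$

This intensity is positive and differs from $H$ by at most $2q$. The state $u=v=u_0$ is then stationary for Eq. (1). At $t=0$, a stimulus raises $u$ to $1$ on a disk of fixed radius $a$, chosen below, about the source $S$. The excess inhibitor $z=v-u_0$ satisfies

$$
h=H+z,\qquad z_t+z=u-u_0,\qquad z|_{t=0}=0. \tag{3}
$$

Away from the stimulus, we extend the solution to $t<0$ by the stationary state.

**Lemma 1.**

(a) The function $\max(q,u_0-t)$ is a subsolution lying below $u$, and $-t^2/2\le z\le t$.

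(b) Let $u_-(h_e)\le b\le2q$. If $h\ge0.9$ on a disk of radius $20$, and $u\le b$ there initially, then $u\le b$ at its center.

(c) Suppose that, up to some time, $u\le2q$ and $h\ge k-\sigma$ on a disk that misses the stimulus, where $\sigma\ge0$. Then $u\le U_k+\sigma+o(1)$ at its center up to that time, as the radius tends to infinity.

*Proof.* (a) Equation (3) gives $z\le t$. Where $u_0-t>q$, (F2) gives $F(u_0-t,h)\ge F(u_0,H)+3t-t$, which proves the subsolution property. Thus $u-u_0\ge-t$, and Eq. (3) gives $z\ge-t^2/2$.

(b) By (F3), $b+|y-y_0|^2/400$ is a supersolution on the disk centered at $y_0$. It exceeds $1$ on the boundary.

(c) Where $w=u-U_k$ is positive, $w_s\le\nabla^2w-3w+\sigma$. This also holds at all negative times. Hence $w\le\sigma/3$ at the center, up to a boundary term exponentially small in the radius. ∎

Let $N$ be the open $20$-neighborhood of the part of the plane that is not inhibitory. The next lemma uses the comparison functions of Aronson and Weinberger [18].

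**Lemma 2.**

(a) Let $h'\in[h_e,0.009]$ and $0<c_1<c(h')$. There is a radial *bump* $\Phi$, equal to $q$ outside a disk (its support), such that $\Phi(y-Y(s))$ is a subsolution whenever $|Y'|\le c_1$ and $h\le h'$ on the support. Its top is flat, and can be taken arbitrarily wide and arbitrarily close to $u_+(h')$ from below.

(b) Let $h'\in[0.005,h_e)$ and $c_2>c(h')$. There are $b\in(u_-(h_e),2q)$ and $s_0>0$ with the following property. Call $(y,s)$ *active* if $u(y,s)>b$. Suppose $h\ge h'$ everywhere and $h\ge0.9$ on the inhibitory field. Then every active point lies in $N$ and has an active *predecessor* at time $\max(s-s_0,0)$. The predecessor is connected to $y$ within $N\cap\{|\cdot-y|\le c_2s_0\}$.

*Proof.* The absolute slope $p(u)$ of a monotone profile moving at speed $c'$ obeys $p\,dp/du=c'p-F(u,h')$.

(a) Take $c_1<c'<c(h')$. The orbit leaving $u_+$ lies above the orbit of the front. It therefore reaches $u_-$, and then $q$, with $p>0$. The same holds for an orbit starting with $p=0$ slightly below $u_+$. Use it as the radial profile outside a flat disk of radius at least $1/(c'-c_1)$. The terms due to motion and curvature together are at most $c'p$, so this is a subsolution.

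(b) Take $c(h')<c'<c''<c_2$. An orbit starting with $p=0$ at a level $b$ slightly above $u_-(h')$ now reaches $1$. Use it as the radial profile outside a disk on which the value is $b$, and continue it by $1$. This is a supersolution if the disk shrinks at speed $c''$ and its radius stays above $1/(c''-c')$. For large $s_0$, it can run for a time $s_0$ within a disk of radius $c_2s_0$ about $y$.

Since $b$ is a supersolution, $u_0\le b$, and Lemma 1(b) gives $u\le b$ outside $N$. If there were no predecessor, comparison on the component of $N\cap\{|\cdot-y|<c_2s_0\}$ containing $y$ would give $u(y,s)\le b$. ∎

From now on $\Phi$ denotes one fixed *standard bump*, with $h'=0.009$ and $\Phi>1/2$ on the unit disk. Its support has radius $a$. Once $u$ lies above a bump, that bump can be moved through the excitable field or held in place.

## III. ANALYTICAL RESULTS

### A. Layout and main result

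The detector is an inhibitory disk, containing excitable channels, in a uniform excitable field. In this section its radius and the wave speed are both $1$. The source has polar coordinates $(r,\theta)$, with $2\le r\le R$.

We first assign *ideal arrival times* $\tau$. Five inlets $P_j$ lie on the rim at angles $2\pi j/5$. If $d_j\in[0,\pi]$ is the angle between $P_j$ and $S$, the shortest path outside the disk has length

$$
\tau_j=\begin{cases}\sqrt{r^2+1-2r\cos d_j}, & d_j\le\arccos(1/r),\\[2pt]
\sqrt{r^2-1}-\arccos(1/r)+d_j, & d_j\ge\arccos(1/r).\end{cases} \tag{4}
$$

This is strictly increasing in $d_j$, with slope at most $1$. Thus $\Delta_j=\tau_{j+1}-\tau_j$ lies in $[-w_1,w_1]$, where $w_k=2^{1-k}\cdot2\pi/5$.

Each pair $P_j,P_{j+1}$ feeds a cascade of $m$ nested rings (Fig. 1). Ring $k$ has two entrances $I_k,J_k$, an ordinary junction $O_k$, and two gates. Each gate has inputs $A,B$ and an output $X$, and we set $\tau(X)=\max\{\tau(A),\tau(B)\}$. The *wide* gate $G_k$ is meant to fire whenever both inputs have arrived. The *narrow* gate $C_k$ is meant to fire only on coincidence.

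```
                  from ring k-1
                        |
         +------------ I_k -------------+
         |            /                 |
 out <-[C_k]         /                  |
         |          /                   |
         +------- O_k --> ring k+1 <--[G_k]
                    \                   |
                     \                  |
                      \                 |
                       J_k -------------+
                        |
                  from ring k-1
```

*FIG. 1. One ring of a cascade. The next ring lies inside it.*

The channel lengths are as follows. The last ring has no wide gate and no inward channels.

| Channel | Length |
|---|---|
| $P_j$ to $I_1$, and $P_{j+1}$ to $J_1$ | $L$ |
| $I_k$ to $O_k$, and $J_k$ to $O_k$ | $L$ |
| $I_k$ to $A$ of $G_k$, and $J_k$ to $B$ of $G_k$ | $L$ |
| $O_k$ to $A$ of $C_k$ | $L$ |
| $I_k$ to $B$ of $C_k$ | $2L$ |
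| $X$ of $C_k$ to a dead end, where the output is read | $L$ |
| $O_k$ to $I_{k+1}$ | $L+w_k/2$ |
| $X$ of $G_k$ to $J_{k+1}$ | $L$ |

The five cascades lie side by side, so the layout is planar. Any edge can be lengthened by a meander. The table can therefore be realized with smooth edges for a large $L\ge w_1$. We make the three edges at each gate straight near the gate and $120^\circ$ apart.

An output is read as $1$ if $u\ge1/2$ at its dead end, and as $0$ otherwise. Let $\ell$ be the time $t$ that the front needs to travel one detector radius.

**Theorem.** *There is a constant $t_*>0$ with the following property. Let $m\ge1$, $R>2$, and $0<\eta\le2^{-m}/10$. There is a $K$ such that, for all sufficiently small $\ell$ and then all sufficiently small $\epsilon$, a static illumination realizes the above layout in Eq. (1), with $10m-5$ gates and $5m$ outputs. For every source with $2\le r\le R$, and every reading time in $[K\ell,t_*]$, the following hold.*

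*(i) A fixed rule assigns to the output word one of $5\cdot2^m$ equal sectors of the full circle, and $\theta$ lies within $\eta$ of that sector.*

*(ii) Two sources that produce the same word satisfy $|1/r-1/r'|\le90\cdot2^{-m}$.*

No direction is excluded. Since $K\ell/t_*$ can be arbitrarily small, the answer remains readable for arbitrarily many times the duration of the computation.

### B. Decoding

Put $\xi_k=\tau(J_k)-\tau(I_k)$, so that $\xi_1=\Delta_j$. The junction $O_k$ passes the earlier pulse and $G_k$ passes the later one. Hence

$$
\xi_{k+1}=|\xi_k|-w_k/2,\qquad |\xi_k|\le w_k. \tag{5}
$$

Because $L\ge w_1$, the ideal times at the two ends of any channel differ by at most its length.

At $C_k$ we have $\tau(B)-\tau(A)=\max(0,-\xi_k)$. In Sec. IV we prove that, for any prescribed $\alpha\in(0,\eta]$, the illumination can be chosen so that throughout $[K\ell,t_*]$

$$
\text{output }k=\begin{cases}1&\text{if }\xi_k\ge0,\\0&\text{if }\xi_k\le-\alpha.\end{cases} \tag{6}
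$$

We now deduce the theorem from Eq. (6).

By induction in Eq. (5), the zeros of $\xi_1,\dots,\xi_m$, as functions of $\xi_1$, are distinct and divide $[-w_1,w_1]$ into $2^m$ equal cells. Their signs label these cells by a Gray code, and $|\xi_k|$ is the distance from $\xi_1$ to the nearest zero of $\xi_k$. Thus Eq. (6) leaves at most one output of a cascade undecided. Either reading of that output names a cell within $\alpha$ of $\Delta_j$.

*Direction.* By Eq. (4), $\Delta_j$ vanishes exactly on the symmetry axis of the arc $P_jP_{j+1}$, and changes sign across it. By compactness, we can choose $\alpha\le\eta$ so that $|\Delta_j|<\alpha$ only within an angle $\eta$ of this axis. The five axes divide the circle into ten sectors, and each axis passes through an inlet. The five first outputs therefore identify the arc that contains the antipode $\theta+\pi$.

Both ends of that arc have $d\ge3\pi/5$, so the second line of Eq. (4) applies to both. If the antipode lies at an angle $\psi$ beyond $P_j$, then

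$$
\Delta_j=2\psi-2\pi/5 ,
$$

independently of $r$. Cascade $j$ thus divides its arc into $2^m$ equal parts.

An undecided first output can select a neighboring arc only when the antipode is within $\eta$ of the common inlet. The second line of Eq. (4) still applies to that arc, and gives $\Delta_j=\pm w_1$. Its cascade then names the cell adjacent to the common inlet. This proves (i).

*Distance.* Two sources with the same word satisfy $|\Delta_j-\Delta_j'|\le3\cdot2^{-m}$ for every $j$, and $|\theta-\theta'|\le1.5\cdot2^{-m}$. Rotate the labels so that $|\theta|\le\pi/5$, and put $D(r,\theta)=\tau_0-\tau_2=-\Delta_0-\Delta_1$. This function is $2$-Lipschitz in $\theta$, so

$$
|D(r,\theta)-D(r',\theta)|\le9\cdot2^{-m}.
$$

For $r\ge2$, the first line of Eq. (4) applies to $P_0$ and the second to $P_2$. Therefore

$$
\frac{\partial D}{\partial r}=\frac{r-\cos\theta}{\tau_0}-\frac{\sqrt{r^2-1}}{r}
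\ge\frac{(r\cos\theta-1)^2}{2r^2\tau_0^2}\ge\frac1{10r^2}. \tag{7}
$$

For the first inequality, both fractions lie in $[0,1]$, and the difference of their squares is $(r\cos\theta-1)^2/(r\tau_0)^2$. For the second, use $\tau_0^2=(r\cos\theta-1)^2+r^2\sin^2\theta$ and $|\sin\theta|\le2(\cos\theta-1/r)$. Integrating Eq. (7) proves (ii).

## IV. REACTION-DIFFUSION METHODS AND RESULTS

It remains to construct the illumination and prove Eq. (6). We first find a junction that just fails to transmit two simultaneous inputs, and then dim it slightly. Simultaneous inputs now pass. An input that arrives early produces inhibitor while it waits, and this closes the junction again.

### A. A straight edge

Let $k(n)=1$ for $n<0$ and $k(n)=h_e$ for $n>0$. The flow of $k$ from the constants $1$ and $2q$ decreases to nondecreasing steady profiles $\Theta_+(n)$ and $\Theta_-(n)$. They connect $u_w$ to $u_+(h_e)$ and $u_-(h_e)$, respectively. For $\Theta_+$, the limit is identified by placing bumps underneath.

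These are the only one-dimensional steady states with those limits. Indeed, the first integrals on the two half-lines give

$$
\int_{u_w}^{\Theta(0)}F(u,1)\,du+\int_{\Theta(0)}^{u_\pm}F(u,h_e)\,du=0 .
$$

The left side is strictly decreasing in $\Theta(0)>q$, so $\Theta(0)$ and $|\Theta'(0)|$ are determined. Comparison with the uniform flow at level $1$ gives $\Theta\ge u_w$. Thus $\Theta$ is convex for $n<0$, and $\Theta'(0)\ge0$. The same uniqueness holds for $k-\sigma$ when $\sigma$ is small.

The operator $\mathcal L=-d^2/dn^2-F_u(\Theta_+,k)$ has positive essential spectrum. Moreover, $\mathcal L\Theta_+'$ is a point mass at $n=0$ of weight $F(\Theta_+(0),h_e)-F(\Theta_+(0),1)>0$. Pairing this with a positive ground state shows that any lowest eigenvalue is positive. Hence $\mathcal L\zeta=2$ has a bounded solution with $\inf\zeta>0$.

For small $\sigma\ge0$, the functions $\Theta_+$ and $\Theta_++\sigma\zeta$ are a subsolution and a supersolution for $k-\sigma$. A monotone steady profile lies between them. By uniqueness, it is the limit of the flow of $k-\sigma$ from $1$. This convergence is uniform, by Dini's theorem on the extended line.

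Start that flow sufficiently far in the past and use localization. If $h\ge k(n)-\sigma$ on a large disk at all earlier times, we obtain at its center

$$
u\le\Theta_++\sigma\zeta+o(1) \tag{8}
$$

as the radius tends to infinity. The error is uniform for small $\sigma$, since by monotonicity it suffices to treat a finite grid of values.

### B. The critical gate

Take three sectors $A,B,X$ with apex at the origin, each of opening $60^\circ$, with bisectors $120^\circ$ apart. Put $R_0=\max(100,4a)$. Remove $|y|<R_0$ from $A$ and $X$, and remove $|y|<2R_0$ from $B$. For $h_e\le\lambda\le1$, define

$$
H_\lambda=\begin{cases}h_e&\text{on }A\cup B\cup X,\\ \lambda&\text{on the plug }|y|<R_0,\\ 1&\text{elsewhere (the inhibitory field).}\end{cases}
$$

The plug joins $A$ to $X$. An inhibitory gap of width at least $100$ separates $B$ from the rest, so $B$ acts only through the activator that diffuses across it.

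Let $y_A,y_B,y_X$ be the points on the bisectors at distance $3R_0$. The flow of $H_\lambda$ from

$$
\Phi_0=\max\{\Phi(\cdot-y_A),\Phi(\cdot-y_B)\}
$$

increases to a steady state $W_\lambda$. It lies below every stationary supersolution that lies above $\Phi_0$.

**Lemma 3.** There is a $\lambda_*\in(h_e,1]$ with the following properties.

(a) If $h_e\le\lambda<\lambda_*$, the flow from $\Phi_0$ strictly exceeds $\Phi(\cdot-y_X)$ on its support after a finite time.

(b) Put $H_*=H_{\lambda_*}$ and $W=W_{\lambda_*}$. As $|y|\to\infty$ within $45^\circ$ of an edge of a sector, $W-\Theta_\pm(n)\to0$ uniformly. Here $n$ is the signed distance to that edge, and the sign is $+$ for $A,B$ and $-$ for $X$.

*Proof.* Call $\lambda$ transmitting if $W_\lambda\ge\Phi(\cdot-y_X)$. The strong maximum principle then makes the inequality strict, so it holds strictly on the support after a finite time. The transmitting values therefore form a relatively open set, which by comparison contains all smaller values.

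The value $h_e$ is transmitting, because a bump can be moved through the plug. The value $1$ is not: Lemma 1(b) and the supersolution $2q$ keep the flow below $2q$ on the $20$-neighborhood of $X$. The transmitting set is thus $[h_e,\lambda_*)$, which proves (a).

For (b) we classify stable states, following the strategy of Ref. [10] and the planar argument of Ref. [19]. First,

$$
Q(\chi)=\int\left(|\nabla\chi|^2-F_u(W,H_*)\chi^2\right)\ge0
$$

for all compactly supported $\chi$. Otherwise the principal Dirichlet eigenvalue on some disk would be negative. Subtracting a small multiple of its eigenfunction from $W>\Phi_0$ would give a smaller supersolution above $\Phi_0$.

Let $\widetilde W$ be a limit of translates of $W$ toward infinity. It is a stable steady state for a uniform pattern or for a straight edge. Let $p$ be its derivative in a direction along which the pattern is constant. Then $p$ is a bounded solution of the linearized equation. For the corresponding form,

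$$
Q(\chi p^+)=\int(p^+)^2|\nabla\chi|^2 .
$$

In the plane this tends to zero along logarithmic cutoffs $\chi\to1$. The Cauchy-Schwarz inequality for $Q$ shows that $p^+$ also solves the linearized equation, and so does $p^-$. By the strong maximum principle, $p$ is positive, negative, or identically zero.

For a uniform pattern, choose a direction in which $p$ vanishes at one point. Then $\widetilde W$ is one-dimensional, and it is monotone in the remaining variable. The primitive of $F$ takes different values at its different zeros, so the first integral forces $\widetilde W$ to be constant. Stability excludes $u_m$.

By connectedness, $W$ therefore tends to a single constant deep inside each sector, and to $u_w$ deep inside the inhibitory field. In $A$ and $B$ the constant is $u_+$, since the bumps can be moved outward. In $X$ it is $u_-$. Otherwise a bump would fit under $W$ and could be moved to $y_X$, making $\lambda_*$ transmitting.

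For a straight edge, $\widetilde W$ is monotone along the edge. Its two limits in that direction are one-dimensional steady states with the end values just found. Both equal $\Theta_\pm$ by uniqueness, so $\widetilde W=\Theta_\pm$. ∎

**Lemma 4.** There are a function $V$ with $U_{H_*}\le V\le W$, a disk about the origin (the *core*), constants $M\ge\sup\zeta$ and $\sigma_0>0$, and functions $1\le Z_V,Z_W\le M$ with the following properties. At infinity within $45^\circ$ of the edges of $A$, $V-W\to0$. For any nondecreasing $\sigma(t)\in[0,\sigma_0]$:

(a) $V+\sigma Z_V$ is a supersolution if $h\ge H_*-\sigma$.

(b) $W+\sigma Z_W$ is a supersolution if, in addition, $h\ge H_*+M\sigma$ on the core.

*Proof.* Replace $W$ by $\min(W,2q)$ within distance $20$ of $B$. By Lemma 1(b), $W\le2q$ at distances between $20$ and $40$ from $B$. The result is therefore a supersolution, and it is not a steady state. Let $V$ be its image under the flow of $H_*$ after unit time. Comparison gives $U_{H_*}\le V\le W$. The strong maximum principle, applied to the time derivative, gives

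$$
\nabla^2V+F(V,H_*)<0,
$$

uniformly on compact sets. Localization gives $V-W\to0$ in the wedges about the edges of $A$. Far out in the other four wedges, $V\le2q$.

Let $U$ be $V$ or $W$. Take a smooth partition of unity in the polar angle, subordinate to the six wedges. Use it to join the function $\zeta(n)$, on wedges where $U-\Theta_+\to0$, to the constant $1$, on wedges where $U\le2q$ far out. Extend the result positively near the origin, and call it $Z$.

Derivatives of the partition tend to zero at infinity. Thus $\mathcal L\zeta=2$ and (F2) give

$$
\nabla^2Z+F_u(U,H_*)Z\le-3/2
$$

outside a large disk, which we take as the core. Multiplying $Z$ by a constant at least $1$, we may assume $Z\ge1$.

For small $\sigma$, adding $\sigma Z$ to $U$ changes $\nabla^2U+F(U,H_*)$ by at most $-\sigma$ outside the core, and by $O(\sigma)$ inside it. Lowering $h$ by $\sigma$ adds at most $\sigma$. This proves both claims outside the core.

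Inside the core, the strict inequality for $V$ absorbs the $O(\sigma)$ term. For $W$, raising $h$ by $M\sigma$ lowers $F$ by at least $M\sigma(u_w-q)/(u_w+q)$, which suffices for large $M$. Finally, the time derivative of $\sigma Z$ is nonnegative. ∎

### C. The illumination

Magnify the layout by $\Lambda=c\ell/\epsilon$, and put $\rho=\sqrt\Lambda$. Set $H=h_e$ outside the detector and within distance $\rho/2$ of its edges. Set $H=1$ elsewhere.

On the disk of radius $\rho$ about each gate, replace this pattern by a rotated or reflected copy of $H_*-\delta$. The three sectors meet the three channels exactly on the boundary of this disk. The small dimming $\delta>0$ is the only difference between wide and narrow gates. From here on, $o(1)$ refers to $\epsilon\to0$ with all other parameters fixed.

In coordinates centered at a gate, its *ports* $A,B,X$ are the three components of $N\cap\{\rho/4\le|y|\le\rho\}$. A port is *quiet* up to a given time if $u\le2q$ on it until then. Put $\sigma=\delta+t^2$. By Lemma 1(a), $h\ge H_*-\sigma$ on the gate disk.

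**Lemma 5.** The following hold on $|y|\le\rho/2$ when $\sigma$ is below a fixed constant and $\epsilon$ is small.

(a) As long as $B$ and $X$ are quiet, $u\le V+2M\sigma Z_V$.

(b) Suppose that $B$ is quiet up to $t_2$, and that $h\ge H_*+2M^3\sigma$ on the core from $t_2$ on. Then $u\le W+2M^2\sigma Z_W$ as long as $X$ is quiet.

In both cases, on the $X$ arm of $N$ with $\rho/8\le|y|\le\rho/2$,

$$
u\le u_-(h_e)+2M^3\sigma+o(1). \tag{9}
$$

*Proof.* Divide the circle $|y|=\rho/2$ into three arcs of $120^\circ$ centered on the ports. A disk of radius $\rho/8$ about a point of an arc meets no other port and at most one edge.

On the arc of a quiet port, Lemma 1(b,c) gives $u\le U_{H_*}+\sigma+o(1)$. On the arcs of $A$ and $B$, quiet or not, Eq. (8) and Lemma 3 give $u\le W+M\sigma+o(1)$. On the arc of $A$ we may replace $W$ by $V$. Since $\sigma\ge\delta>0$, both asserted bounds hold on the circle for small $\epsilon$.

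Initially $u_0\le U_{H_*}+\delta+o(1)$, by Lemma 1(c). Comparison with Lemma 4(a) proves (a). Since $V+2M\sigma Z_V\le W+2M^2\sigma Z_W$, we can switch to Lemma 4(b) at time $t_2$, which proves (b). Equation (9) follows from $V\le W$ and $\Theta_-\le u_-(h_e)$. ∎

Two further observations describe the opening and closing of a gate.

*Opening.* Suppose standard bumps lie under $u$ at $y_A$ and $y_B$, and $h\le H_*-\delta/2$ on $|y|\le\rho/2$. Then $h\le H_{\lambda_*-\delta/2}$ there. For $\delta/2\le\lambda_*-h_e$, Lemma 3(a) and localization place a bump at $y_X$ after a bounded interval of $s$. This is a time $o(1)$ in $t$.

*Closing.* Suppose a standard bump is held at $y_A$. By Lemma 1(a), $w=u-\max(q,u_0-t)$ is nonnegative and satisfies $w_s\ge\nabla^2w-\kappa w$, where $\kappa$ bounds $|F_u|$. Also $w\ge0.4$ on the unit disk about $y_A$. The heat kernel therefore gives $w\ge3\gamma$ on the core, from one unit of $s$ after the bump arrives. The constant $\gamma\in(0,1)$ depends only on $\kappa$, $y_A$, and the core.

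Thus $u-u_0\ge2\gamma$ on the core while $t\le\gamma$. If this holds from time $t_1$ on, Eq. (3) and Lemma 1(a) give

$$
z\ge\gamma(t-t_1)-t^2/2\qquad\text{on the core.} \tag{10}
$$

The inhibitor gained by waiting is linear in time, whereas the loss of inhibitor anywhere is at most quadratic.

### D. Choice of constants and arrival times

Put $C=2M^3+1$. Fix $t_*\le\min\{0.002,\gamma/(4C)\}$ so small that, for $\sigma\le2t_*^2$, Lemma 5 applies and $u_-(h_e)+2M^3\sigma<2q$. This choice does not depend on $m$, $R$, or $\eta$. Up to $t_*$ we have $h\le0.009$ on the excitable field, so standard bumps can be held.

Let $K$ exceed by $1$ every ideal time in the layout, for all admissible sources. Set

$$
\nu=\frac{\gamma\alpha}{64C},\qquad \delta_{\rm wide}=2K\ell,\qquad \delta_{\rm narrow}=8\nu\ell. \tag{11}
$$

Choose $c_1<c<c_2$ with $K|c/c_i-1|\le\nu/2$. Choose $h_-<h_e<h_+<0.009$ close enough to $h_e$ that $c(h_+)>c_1$ and $c(h_-)<c_2$. Lemma 2 supplies a *fast bump* for $(h_+,c_1)$, which we take above the standard bump, and a threshold $b$ for $(h_-,c_2)$.

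Now take $\ell$ small. Then $K\ell<t_*$, and both dimmings are below $\min(t_*^2,\lambda_*-h_e)$. For $t\le K\ell$, Lemma 1(a) gives $h\ge h_-$ everywhere and $h\le h_+$ on the excitable field. On the same interval, the right side of Eq. (9) is below $b$ for small $\epsilon$.

**Lemma 6.** For small $\epsilon$, uniformly in the source, the following hold for the ports $p$ of all gates.

(a) The port $p$ contains no active point before $t=\ell(\tau(p)-\nu)$.

(b) If $p$ is an input, then $u\ge\Phi(\cdot-y_p)$ for $\ell(\tau(p)+\nu)\le t\le t_*$.

*Proof.* (a) Take any sequence $\epsilon\to0$ with convergent sources. Pass to a subsequence on which the order of first activation of the ports is fixed. We may also assume that the first activation times, divided by $\ell$ and capped at $K$, have limits $\hat\tau(p)$. It suffices to show $\hat\tau(p)\ge(c/c_2)\tau(p)$.

Suppose $p$ is the earliest activated port violating this inequality. Choose an active point of $p$ less than one step $s_0$ after its first activation, and follow its predecessors back to the stimulus. None of them lies in $p$. The steps have bounded length, so the chain cannot jump over a port.

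If the first predecessor lies outside the gate disk, follow the chain until it meets the stimulus or an earlier activated port $p'$. Divide lengths by $\Lambda$. Since $\rho/\Lambda\to0$, the Arzelà-Ascoli theorem gives a limiting path in the layout that crosses no gate and has speed at most $c_2/c$. Its length is at least $\tau(p)-\tau(p')$, by Eq. (4) and the remark after Eq. (5). Hence

$$
\hat\tau(p)\ge\hat\tau(p')+\frac c{c_2}\bigl[\tau(p)-\tau(p')\bigr]\ge\frac c{c_2}\tau(p).
$$

For the stimulus, put $\tau(p')=\hat\tau(p')=0$. In either case we have a contradiction.

If the first predecessor lies in $|y|<\rho/4$, the chain must leave the gate through another port in the same component of $N\cap\{|y|\le\rho\}$. This is impossible for $p=B$. For $p=A$, the port $X$ was activated earlier, and $\tau(X)\ge\tau(A)$ gives a contradiction. For $p=X$, the port $A$ was activated earlier. So was $B$, since otherwise Eq. (9) would make the predecessor inactive. Now $\tau(X)=\max\{\tau(A),\tau(B)\}$ gives a contradiction.

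(b) A standard bump in a wide excitable region produces a fast bump in a bounded interval of $s$. To see this, move and hold copies of it until $u\ge1/2$ on a large disk. Then use localization and the fact that $F(\cdot,h_+)>0$ on $[1/2,u_+(h_+))$.

Move fast bumps from the stimulus along the ideal paths, displaced from the rim by their radius. Use standard bumps within a bounded distance of a gate. At a wide gate, $h\le H_*-2K\ell+t\le H_*-\delta_{\rm wide}/2$, so it opens within a time $o(1)$ of its later input. By induction over the rings, each input is reached by $t=(c/c_1)\ell\tau(p)+o(1)$. The standard bump can then be held until $t_*$. ∎

### E. The outputs

*Case $\xi_k\ge0$.* The inputs of $C_k$ have the same ideal time $\tau$. Before $\ell(\tau-\nu)$, none of its ports is active. Neither is any point of its disk, since a chain of predecessors would have to pass through a port.

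During this period, Lemma 1(c) with pattern $H$ gives $u\le u_0+t^2+o(1)$ on $|y|\le\rho/2$. Hence $z\le(K\ell)^3+o(1)$ there. Since $z_t\le1$, for all $t\le\ell(\tau+2\nu)$ we have

$$
z\le3\nu\ell+(K\ell)^3+o(1)\le\delta_{\rm narrow}/2
$$

when $\ell$ and then $\epsilon$ are small. Both input bumps are in place at $\ell(\tau+\nu)$, so the gate opens. A bump reaches the dead end before $K\ell$ and can be held until $t_*$. The output is $1$.

*Case $\xi_k\le-\alpha$.* Now $\tau(B)\ge\tau(A)+\alpha$. Put $t_1=\ell(\tau(A)+2\nu)$ and $t_2=\ell(\tau(A)+\alpha/2)$. By Lemma 6, Eq. (10) holds from $t_1$ on, and $B$ is quiet up to $t_2$. For $t_2\le t\le t_*$,

$$
\tfrac12\gamma(t-t_1)\ge\gamma\alpha\ell/8=C\delta_{\rm narrow},\qquad
\tfrac12\gamma(t-t_1)\ge Ct^2 .
$$

For $t\ge2t_1$, the second inequality follows from $t_*\le\gamma/(4C)$. For $t\le2t_1$, it follows from $\gamma\alpha\ell/8\ge C(2K\ell)^2$, which holds for small $\ell$.

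Adding the two inequalities and using Eq. (10), we find on the core

$$
h-H_*=z-\delta_{\rm narrow}\ge(C-1)\sigma=2M^3\sigma .
$$

Thus Lemma 5(b) applies as long as $X$ is quiet.

Let $E$ be the part of $N$ around the output channel, cut off at $|y|=\rho/4$. Initially $u\le2q$ on $E$. As long as this remains true, $X$ is quiet, and Eq. (9) gives the strict inequality $u<2q$ on the cut. By continuity, that inequality persists a little longer. On the rest of the boundary of $E$, Lemma 1(b) gives $u\le2q$. Comparison with the constant $2q$ then extends the bound on $E$.

There is therefore no first time of failure, and $u\le2q$ on $E$ up to $t_*$. The output is $0$. This proves Eq. (6) and the theorem. ∎

## V. DISCUSSION AND CONCLUSION

We have proved that a static illumination makes the Oregonator medium write the direction and distance of a single wave source as a binary word.

In the logical description of Ref. [5], each gate responds to one interval of a time difference. With $n$ gates, such a detector distinguishes at most $2n+1$ classes of inputs, even if the intervals overlap. To resolve $5120$ directions it needs at least $2560$ gates, whereas the present detector uses $95$. The gain comes from letting gates act on the outputs of other gates.

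The logarithmic order of the gate count cannot be improved. In the pulse description, the set of excited channels is determined by which gates have fired, so $n$ gates allow at most $2^n$ output words. Our count is within a factor of ten of this bound. Each cascade also uses the fewest possible binary outputs, namely $m$ for $2^m$ cells.

The inhibitor is essential. If $v$ were frozen, a dimmed gate would fire after any two inputs, however far apart in time. By Eq. (10), a waiting input cancels the dimming $\delta$ within a time of order $\delta$. The coincidence window is thus set by the illumination and can be much shorter than a pulse. The whole detector can likewise be much smaller than the length of a pulse, since it is crossed in a time of order $\ell$ while excitation persists until $t_*$.

The result is asymptotic. We have not estimated how small $\epsilon$ must be, and we make no claim for the value $\epsilon=0.05$ used in Ref. [5], whose inhibitory field is also dimmer than ours. The saving is in gates and outputs: finer resolution still requires more accurate illumination and a detector that is larger relative to the front width. The theorem covers one wave up to the time $t_*$, and does not treat the later return to rest. No simulation or experiment is reported here. How many rings can be cascaded at experimental parameters, and how soon the detector can be used again, remain open questions.

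## References

[1] L. A. Jeffress, J. Comp. Physiol. Psychol. **41**, 35 (1948).

[2] Á. Tóth and K. Showalter, J. Chem. Phys. **103**, 2058 (1995).

[3] O. Steinbock, P. Kettunen, and K. Showalter, J. Phys. Chem. **100**, 18970 (1996).

[4] I. Motoike and K. Yoshikawa, Phys. Rev. E **59**, 5354 (1999).

[5] H. Nagahara, T. Ichino, and K. Yoshikawa, Phys. Rev. E **70**, 036221 (2004); arXiv:nlin/0405063.

[6] T. Ichino, *Information processing on an excitable field: a direction and distance detection circuit* (in Japanese), workshop report, Physics of Soft Matter 2004, Kyoto University repository 2433/110080.

[7] K. Yoshikawa, H. Nagahara, T. Ichino, J. Górecki, J. N. Górecka, and Y. Igarashi, Int. J. Unconv. Comput. **5**, 53 (2009).

[8] J. Górecki, J. N. Górecka, K. Yoshikawa, Y. Igarashi, and H. Nagahara, Phys. Rev. E **72**, 046201 (2005).

[9] H. Berestycki, J. Bouhours, and G. Chapuisat, *Front blocking and propagation in cylinders with varying cross section*, arXiv:1501.01326.

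[10] H. Berestycki, F. Hamel, and H. Matano, *Front propagation through a perforated wall*, arXiv:2406.04688.

[11] H. Matano and S. Jimbo, *Front propagation on a general metric graph*, arXiv:2505.24418.

[12] M. Courdurier and E. Paduro, *Propagation failure in heterogeneous FitzHugh-Nagumo systems via coupled upper and lower solutions*, arXiv:2609.14944.

[13] J. Cotler and J. Rubinfien, *Turing's equations are Turing universal*, arXiv:2612.19500.

[14] B. D. Smith, *An unusual electronic analog-digital conversion method*, IRE Trans. Instrum. **PGI-5**, 155 (1956).

[15] A. Madhavan, T. Sherwood, and D. Strukov, *Race logic: a hardware acceleration for dynamic programming algorithms*, Proc. ISCA (2014).

[16] M. Függer, A. Kinali, C. Lenzen, and T. Polzer, *Metastability-aware memory-efficient time-to-digital converters*, Proc. ASYNC (2017).

[17] H.-J. Krug, L. Pohlmann, and L. Kuhnert, J. Phys. Chem. **94**, 4862 (1990).

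[18] D. G. Aronson and H. F. Weinberger, Adv. Math. **30**, 33 (1978); P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. **65**, 335 (1977).

[19] H. Berestycki, L. Caffarelli, and L. Nirenberg, Ann. Scuola Norm. Sup. Pisa Cl. Sci. **25**, 69 (1997); N. Ghoussoub and C. Gui, Math. Ann. **311**, 481 (1998).
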